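\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

\title{The gradient space of a kernel: sharp growth and symmetry}
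\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shu, Yu, and Zhang showed that the graph-density gradients at a non-step kernel span an infinite-dimensional space. We prove that the graphs with at most $m$ edges already give $\lceil m/2\rceil$ independent gradients. The kernels attaining this bound for all $m$ are exactly the degree-one zonal kernels on spheres and projective spaces. We also determine the closed span of the gradients at every bounded kernel: it consists of the automorphism-invariant kernels that are orthogonal to all infinitesimal relabellings. For a step kernel, its dimension is therefore the number of orbits of the automorphism group on unordered pairs of steps.
\end{abstract}

\section{Introduction}

In the limit theory of dense graphs, subgraph counts become polynomial functionals on a space of two-variable functions \cite{LS06,Lovasz12}. Let $\cW$ be the space of \emph{kernels}, that is, bounded symmetric measurable functions $W\colon[0,1]^2\to\R$. Those with values in $[0,1]$ are \emph{graphons}. The \emph{homomorphism density} of a finite simple graph $F$ is
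\[
 t(F,W):=\int_{[0,1]^{V(F)}}\prod_{ab\in E(F)}W(x_a,x_b)\,dx .
\]
The same definitions make sense on any standard probability space. Kernels with the same homomorphism densities are \emph{weakly isomorphic}. Equivalently, they have a common pullback along measure-preserving maps \cite{BCL10}.

A kernel is \emph{finitely forcible} if finitely many of its densities determine it up to weak isomorphism. The basic examples are the \emph{step kernels}, which are almost everywhere constant on the products of the parts of a finite measurable partition \cite{LS08,GKP24}. There are many others \cite{LS11}: a finitely forcible graphon can contain any prescribed graphon \cite{CKM18}, and it can be real-analytic and nonconstant \cite{Zhang26}.

Lov\'asz and Szegedy \cite{LS11} also considered a linearized version of this notion. Let $\nabla F(W)$ be the $L^2$-gradient of $t(F,\cdot)$ at $W$, and put
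\[
 \cL_m(W):=\Span\{\nabla F(W):|E(F)|\le m\},\qquad
 \cL(W):=\bigcup_{m\ge1}\cL_m(W).
\]
Thus $\cL(W)$ is filtered by the degree of the polynomial $t(F,\cdot)$. The kernel $W$ is \emph{infinitesimally finitely forcible} if $\dim\cL(W)<\infty$. Answering \cite[Question~8]{LS11}, Shu, Yu, and Zhang \cite{SYZ26} proved that this happens exactly for step kernels. For a kernel with $q$ steps they give the bound $\dim\cL(W)\le q(q+1)/2$, and for any other kernel their theorem says that $\dim\cL_m(W)\to\infty$. This leaves two questions.

\begin{problem}
How slowly can $\dim\cL_m(W)$ grow if $W$ is not a step kernel? Which functions can be approximated by elements of $\cL(W)$?
\end{problem}

We answer both. A compact connected Riemannian manifold $M$ of positive dimension is \emph{two-point homogeneous} if its isometry group is transitive on the ordered pairs at each given distance. By Wang's classification \cite{Wang52}, these manifolds are the spheres, the real, complex and quaternionic projective spaces, and the Cayley plane. Give $M$ its normalized volume and put
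\[
 c_M(x,y):=\cos\frac{\pi\operatorname{dist}(x,y)}{\operatorname{diam}M}.
\]
On the unit sphere, $c_M(x,y)=x\cdot y$.

\begin{theorem}\label{thm:growth}
If $W\in\cW$ is not a step kernel, then
\[
 \dim\cL_m(W)\ge\lceil m/2\rceil\qquad\text{for every }m\ge1.
\]
Moreover, the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item Equality holds for every $m$.
\item Equality holds for infinitely many $m$.
\item $W$ is weakly isomorphic to $\alpha+\beta c_M$ for a two-point homogeneous manifold $M$ and real numbers $\alpha$ and $\beta\ne0$.
\end{enumerate}
\end{theorem}

In particular, the hypothesis $\dim\cL(W)<\infty$ in \cite{SYZ26} can be weakened to $\dim\cL_m(W)<m/2$ for a single $m$, and this threshold is best possible for each $m$. The statement parallels the Morse--Hedlund theorem on the complexity of aperiodic words \cite{MH40}, with the kernels in (c) in the role of Sturmian words.

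The second answer uses spectral coordinates. Let $T$ be the integral operator of $W$, let $\Lambda$ be its set of nonzero eigenvalues, and let $P_\lambda$ be the orthogonal projection onto $\ker(T-\lambda)$ for $\lambda\in\Lambda\cup\{0\}$. Write $W(x,y)=\sum_{i\in I}\lambda_ie_i(x)e_i(y)$ in $L^2$, with $\lambda_i\ne0$ and orthonormal $e_i$, and put $I_\lambda:=\{i:\lambda_i=\lambda\}$. Each $e_i$ is bounded, so the distribution $\nu$ of $(e_i(x))_{i\in I}$ has compact support $X\subseteq\R^I$. By pullback, we regard $L^2(\nu^2)$ as a subspace of $L^2([0,1]^2)$. The compact group $G:=\prod_{\lambda\in\Lambda}O(\R^{I_\lambda})$ acts on $\R^I$, and the \emph{automorphism group} of $W$ is
\[
 \Gamma:=\{g\in G:g\text{ preserves }\nu\}.
\]
Let $\cI(W)$ be the space of symmetric $K\in L^2(\nu^2)$ with $K(gx,gy)=K(x,y)$ almost everywhere for each $g\in\Gamma$.

A \emph{field} is a family $\xi=(\xi_i)_{i\in I}$ in $L^2(\nu)$. It acts on polynomials in finitely many coordinates of $\R^I$ by $\partial_\xi p:=\sum_i\xi_i\,\partial p/\partial x_i$. It is \emph{divergence-free} if $\int\partial_\xi p\,d\nu=0$ for all such $p$. An \emph{infinitesimal relabelling} of $W$ is a symmetric $K\in L^2(\nu^2)$ which, as an operator, satisfies
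\begin{equation}\label{eq:relabel}
 P_0KP_0=0,\qquad Ke_i=(\lambda_i-T)\xi_i\quad(i\in I)
\end{equation}
for some divergence-free field $\xi$. When $T$ has finite rank, this says that
\[
 K(x,y)=\sum_i\lambda_i\bigl(\xi_i(x)e_i(y)+e_i(x)\xi_i(y)\bigr),
\]
which is the derivative of $W$ as both arguments move along $\xi$. Let $\cD(W)$ be the space of infinitesimal relabellings.

\begin{theorem}\label{thm:closure}
For every $W\in\cW$, the $L^2$-closure of $\cL(W)$ is
\[
 \overline{\cL(W)}=\cI(W)\cap\cD(W)^\perp .
\]
\end{theorem}

This is a first-order counterpart of the uniqueness theorem of Borgs, Chayes, and Lov\'asz \cite{BCL10}: an invariant perturbation preserves all densities to first order exactly when it is an infinitesimal relabelling. The term $\cD(W)^\perp$ cannot be dropped. For $W(x,y)=x\cdot y$ on the rectangle $[0,1]\times[0,2]$ with uniform measure, $\Gamma$ is trivial, while each nonzero smooth divergence-free vector field $v$ supported in the interior gives a nonzero element $v(x)\cdot y+x\cdot v(y)$ of $\cD(W)$. For step kernels and for $\{0,1\}$-valued graphons, however, symmetry is the only constraint.

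\begin{corollary}\label{cor:dimension}
If $W$ almost everywhere takes values in a Lebesgue-null subset of $\R$, then $\overline{\cL(W)}=\cI(W)$. In particular, let $W$ be a step kernel whose coarsest step partition has $q$ parts, all of positive measure. Then $\Gamma$ is the group of permutations of the parts that preserve their measures and the values of $W$, and $\dim\cL(W)$ is the number of orbits of $\Gamma$ on the pairs $\{a,b\}$ with $1\le a\le b\le q$.
\end{corollary}

So the bound $q(q+1)/2$ is attained exactly when $\Gamma$ is trivial. At the other extreme, the balanced complete $q$-partite graphon has $\dim\cL(W)=2$ for all $q\ge2$.

The closest earlier results of this kind concern the algebra of all labelled densities. Lov\'asz \cite{Lovasz06} identified it with the invariant functions for finite twin-free weighted graphs, and Lov\'asz and Szegedy \cite{LS15} showed that it separates the orbits of the automorphism group of a graphon. A gradient is a sum of labelled densities over all edges of a graph, and the example above shows that such sums can span a smaller space.

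To prove Theorem~\ref{thm:closure}, we subdivide edges so as to replace $W$ by its spectral projections. The resulting densities span the $G$-invariant polynomials in the moments of $\nu$. If all of them are stationary, then the moments move tangentially to their $G$-orbit, and subtracting a rotation leaves a divergence-free field. The use of orthogonal invariants for graph parameters comes from work on edge-colouring models \cite{Szegedy07,Regts12}. The inequality in Theorem~\ref{thm:growth} uses the cycle gradients of \cite{LS11} and the book compression of \cite{SYZ26}, which we apply one degree at a time. In the equality case, Theorem~\ref{thm:closure} turns the shortage of gradients into transitivity properties of $\Gamma$.

Section~\ref{sec:prelim} sets up the notation. We prove Theorem~\ref{thm:closure} and its corollary in Section~\ref{sec:closure}, and Theorem~\ref{thm:growth} in Section~\ref{sec:growth}.

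\section{Gradients and spectral notation}\label{sec:prelim}

For a graph $H$ with two vertices labelled $1$ and $2$, let $t_2(H,W)(x,y)$ be the integral defining $t(H,W)$ with the variables of these vertices fixed at $x$ and $y$. If $F_{a,b}$ denotes $F$ with the edge $ab$ deleted and $a,b$ labelled $1,2$, then
\begin{equation}\label{eq:gradient}
 \nabla F(W)=\frac12\sum_{ab\in E(F)}\bigl(t_2(F_{a,b},W)+t_2(F_{b,a},W)\bigr);
\end{equation}
see \cite[Lemma~7.5]{LS11}. This formula commutes with pullbacks, so $\dim\cL_m(W)$ is a weak isomorphism invariant. We may therefore work on $(X,\nu)$, where $e_i(x)=x_i$. We usually omit $W$ from $\nabla F$, $\cL$, $\cL_m$, $\cI$ and $\cD$. The kernel $W$ is $\Gamma$-invariant, and hence $\cL\subseteq\cI$.

We identify an element of $L^2(\nu^2)$ with its Hilbert--Schmidt operator on $L^2(\nu)$. Juxtaposition of operators denotes composition, and $\odot$ denotes the pointwise product. We write $(f\otimes g)(x,y):=f(x)g(y)$ and $J:=\one\otimes\one$. The map
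\[
 \Delta K:=\sum_{\lambda\in\Lambda\cup\{0\}}P_\lambda KP_\lambda
\]
is the orthogonal projection of $L^2(\nu^2)$ onto the operators commuting with $T$. It preserves $\cI$, and by \eqref{eq:relabel} it vanishes on $\cD$.

Suppose that each edge $e$ of a multigraph $F$ carries a pair $(A_e,\dot A_e)$ of symmetric functions, with $A_e$ bounded and $\dot A_e$ square-integrable. The \emph{variation} of $F$ is
\begin{equation}\label{eq:variation}
 \sum_{e\in E(F)}\int\dot A_e\prod_{e'\ne e}A_{e'}\;d\nu^{V(F)},
\end{equation}
where each function is evaluated at the ends of its edge. Loops will occur only with functions that are defined everywhere. If $F$ is simple and all edges carry $(W,K)$, the variation is $\ip{K}{\nabla F}$.

A \emph{coloured graph} is a finite multigraph, possibly with loops, whose edges have colours in $\Lambda$. Its densities are defined by placing $P_\lambda(x,y)=\sum_{i\in I_\lambda}x_iy_i$ on the edges of colour $\lambda$. Let $\cA$ be the span of the densities of two-labelled coloured graphs. It consists of $\Gamma$-invariant polynomial functions on $X^2$, contains $J$, and is closed under pointwise products, composition and transposition.

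Enumerate $\Lambda$, and let $U_N$ be the sum of the first $N$ blocks $\R^{I_\lambda}$, or of all blocks if there are fewer. Write $x^{(N)}$ for the projection of $x\in\R^I$ to $U_N$, and put
\[
 \cT_N:=\bigoplus_{j=0}^NU_N^{\otimes j},\qquad
 v_N(x):=\bigoplus_{j=0}^N(x^{(N)})^{\otimes j},\qquad
 \mu_N:=\int v_N\,d\nu .
\]
The group $G$ acts orthogonally on $\cT_N\subseteq\cT_{N+1}$ through a compact Lie group. Let $\Gamma_N\le G$ be the stabilizer of $\mu_N$. A compactly supported measure is determined by its moments, so the closed groups $\Gamma_N$ decrease to $\Gamma$.

Weyl's first fundamental theorem \cite{Weyl39} states that the $O(U)$-invariant multilinear forms on a Euclidean space $U$ are spanned by products of inner products. Applied in each block, it shows that the $G$-invariant polynomials on $\cT_N\oplus U_N\oplus U_N$ are spanned by \emph{contractions}: one takes a tensor product of components of the arguments, pairs all the indices, and sums each pair over one set $I_\lambda$. Regard such a pair as an edge of colour $\lambda$ and each factor from $\cT_N$ as an unlabelled vertex. Then the value of a contraction at $(\mu_N,x^{(N)},y^{(N)})$ is the density of a two-labelled coloured graph at $(x,y)$.

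This gives a short proof of the form of the orbit theorem of \cite{LS15} that we need.

\begin{lemma}[Orbit separation]\label{lem:orbits}
The algebra $\cA$ is uniformly dense in the continuous $\Gamma$-invariant functions on $X^2$. Its symmetric elements are dense in $\cI$.
\end{lemma}

\begin{proof}
Suppose that $\cA$ does not distinguish $(x,y)$ from $(x',y')$. Invariant polynomials separate the orbits of a compact linear group, so for each $N$ some $g\in\Gamma_N$ maps $(x^{(N)},y^{(N)})$ to $(x'^{(N)},y'^{(N)})$. These $g$ form a decreasing sequence of nonempty compact sets. A common element lies in $\Gamma$ and maps $(x,y)$ to $(x',y')$. The first assertion now follows from the Stone--Weierstrass theorem on $X^2/\Gamma$. For the second, approximate in $L^2$ by continuous functions and average over $\Gamma$ and transposition.
\end{proof}

\section{Proof of Theorem~\ref{thm:closure}}\label{sec:closure}

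We begin with the inclusion $\overline\cL\subseteq\cI\cap\cD^\perp$. Put $\omega:=\|W\|_\infty$.

\begin{lemma}[Relabellings are stationary]\label{lem:stationary}
Every $K\in\cD$ is orthogonal to $\cL$.
\end{lemma}

\begin{proof}
Let $\xi$ be as in \eqref{eq:relabel}. For $\eps>0$, put $f_\eps(t):=\operatorname{sgn}(t)\max(|t|-\eps,0)$ and define the finite sums
\[
 W_\eps:=\sum_if_\eps(\lambda_i)\,e_i\otimes e_i,\qquad
 K_\eps:=\sum_if_\eps(\lambda_i)(\xi_i\otimes e_i+e_i\otimes\xi_i).
\]
Testing $\xi$ on $x_ix_j$ gives $\ip{\xi_i}{e_j}=-\ip{\xi_j}{e_i}$, so $K_\eps e_j=(f_\eps(\lambda_j)-f_\eps(T))\xi_j$. Also $P_0K_\eps P_0=0$. Therefore $\Delta K_\eps=\Delta K=0$, and for distinct $\lambda,\kappa\in\Lambda\cup\{0\}$,
\[
 P_\lambda K_\eps P_\kappa=\frac{f_\eps(\lambda)-f_\eps(\kappa)}{\lambda-\kappa}\,P_\lambda KP_\kappa .
\]
The quotients lie in $[0,1]$ and tend to $1$ as $\eps\to0$. Hence
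\begin{equation}\label{eq:approx}
 W_\eps\to W\quad\text{and}\quad K_\eps\to K\qquad\text{in }L^2(\nu^2).
\end{equation}

By polynomial approximation, $\int\partial_\xi p\,d\nu=0$ for every $C^1$ function $p$ of finitely many coordinates. Choose a compactly supported $\varphi\in C^1(\R)$ with $\varphi(t)=t$ for $|t|\le\omega+1$. For a simple graph $F$, differentiate $\prod_{ab\in E(F)}\varphi(W_\eps(x_a,x_b))$ along $\xi$ in each vertex variable, integrate, and add the results. This shows that the variation of $F$ is zero when all edges carry $(\varphi(W_\eps),\varphi'(W_\eps)\odot K_\eps)$, with $\varphi$ and $\varphi'$ applied pointwise. By \eqref{eq:approx}, these pairs converge to $(W,K)$ in $L^2$, and their first entries are uniformly bounded. Passing to the limit gives $\ip{K}{\nabla F}=0$.
\end{proof}

For the reverse inclusion we differentiate the spectral projections. Given a symmetric $K\in L^2(\nu^2)$ and $\lambda\in\Lambda$, put
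\begin{equation}\label{eq:eta}
\begin{gathered}
 R_\lambda:=\sum_{\kappa\in(\Lambda\cup\{0\})\setminus\{\lambda\}}\frac{P_\kappa}{\lambda-\kappa},\qquad
 \eta_i:=R_{\lambda_i}Ke_i,\\
 \dot P_\lambda:=\sum_{i\in I_\lambda}(\eta_i\otimes e_i+e_i\otimes\eta_i)
 =R_\lambda KP_\lambda+P_\lambda KR_\lambda .
\end{gathered}
\end{equation}
The operator $R_\lambda$ is bounded because $\lambda$ is isolated in the spectrum. We fix representatives of the $\eta_i$, so that $\dot P_\lambda$ is defined everywhere.

\begin{lemma}[Coloured gradients]\label{lem:coloured}
Let $F$ be a coloured graph, possibly with one additional uncoloured edge that is not a loop. Let $\delta_F(K)$ be its variation when the edges of colour $\lambda$ carry $(P_\lambda,\dot P_\lambda)$ and the uncoloured edge carries $(W,K)$. Then there is $L_F\in\overline\cL$ such that $\delta_F(K)=\ip{K}{L_F}$ for all symmetric $K\in L^2(\nu^2)$. If $T$ has finite rank, then $L_F\in\cL$.
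\end{lemma}

\begin{proof}
Since $\eta_i\perp\Ran P_\lambda$ for $i\in I_\lambda$, the identities $P_\lambda P_\lambda=P_\lambda$ and $\dot P_\lambda P_\lambda+P_\lambda\dot P_\lambda=\dot P_\lambda$ hold at every point of $X^2$. Subdividing a coloured edge therefore does not change $\delta_F$, and we may assume that $F$ has no loops.

To a function $f(t)=t^2h(t)$ with $h\in C^1[-\omega,\omega]$, associate the pair $(f(T),\dot f)$, where
\[
 \dot f:=\sum_{\lambda,\kappa\in\Lambda\cup\{0\}}f[\lambda,\kappa]\,P_\lambda KP_\kappa .
\]
Here $f[\lambda,\kappa]$ is the divided difference, read as $f'(\lambda)$ if $\kappa=\lambda$, as in the Daleckii--Krein formula. The kernel of $f(T)$ is $\ip{h(T)W(x,\cdot)}{W(y,\cdot)}$, and the summands of $\dot f$ are orthogonal. Thus
\begin{equation}\label{eq:bounds}
 \|f(T)\|_{L^\infty(\nu^2)}\le\omega^2\|h\|_\infty,\qquad
 \|\dot f\|_2\le\|f'\|_\infty\|K\|_2 .
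\end{equation}

For $f(t)=t^s$ with $s\ge2$ we have $\dot f=\sum_{j=0}^{s-1}T^jKT^{s-1-j}$. Placing this pair on an edge amounts to replacing the edge by a path of length $s$ whose edges carry $(W,K)$. If every coloured edge is replaced in this way, the resulting graph is simple. By multilinearity, whenever the coloured edges carry pairs arising from polynomials $h$, the variation has the form $\ip{K}{L}$ with $L\in\cL$ independent of $K$. For general $h$, approximate by polynomials in $C^1$. By \eqref{eq:bounds}, the corresponding linear functionals of $K$ converge in norm, so the same conclusion holds with $L\in\overline\cL$.

On an edge of colour $\lambda$, take a smooth $f$ that equals $1$ near $\lambda$ and $0$ near the rest of $\Lambda\cup\{0\}$. Then $(f(T),\dot f)=(P_\lambda,\dot P_\lambda)$, as required. If $\Lambda$ is finite, Hermite interpolation gives a polynomial with the same values and first derivatives as $f$ on $\Lambda\cup\{0\}$. It is divisible by $t^2$ and yields the same pair, so no limit is needed.
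\end{proof}

The next lemma extends the book compression of \cite{SYZ26} from pointwise powers of $T^2$ to all of $\cA$, and from $\ker T$ to all eigenspaces at once.

\begin{lemma}[Diagonal compression]\label{lem:diagonal}
For every symmetric $Y\in\cA$ there is $L\in\overline\cL$ with $\Delta L=\Delta Y$. If $T$ has finite rank, then $L$ can be chosen in $\cL$.
\end{lemma}

\begin{proof}
We may assume that $Y$ is the symmetrized density of a single two-labelled coloured graph. Join its labelled vertices by an uncoloured edge to obtain $F$. If a symmetric $K$ commutes with $T$, then all $\eta_i$ vanish, so only the new edge contributes to $\delta_F(K)$. Hence $\ip{K}{L_F}=\ip{K}{Y}$ for all such $K$, which means that $\Delta L_F=\Delta Y$.
\end{proof}

The main step concerns the off-diagonal blocks.

\begin{lemma}[Construction of the field]\label{lem:field}
If $K\in\cI$ is orthogonal to $\cL$, then $K-\Delta K\in\cD$.
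\end{lemma}

\begin{proof}
Let $\eta$ be the field in \eqref{eq:eta}, and put $\dot\mu_N:=\int\partial_\eta v_N\,d\nu\in\cT_N$. The operators $K$ and $R_\lambda$ commute with $\Gamma$, so $\eta(gx)=g\eta(x)$ almost everywhere for each $g\in\Gamma$. It follows that $\Gamma$ fixes $\dot\mu_N$. If $\Phi$ is the contraction on $\cT_N$ corresponding to a coloured graph $F$, the product rule shows that its derivative at $\mu_N$ in the direction $\dot\mu_N$ is $\delta_F(K)$. This is zero by Lemma~\ref{lem:coloured}. Consequently,
\begin{equation}\label{eq:invariants}
 \ip{\operatorname{grad}\Phi(\mu_N)}{\dot\mu_N}=0
 \quad\text{for every $G$-invariant polynomial $\Phi$ on $\cT_N$.}
\end{equation}

Order $I$. For $i<j$ in the same block, let $\rho^{ij}$ be the rotation field with $\partial_{\rho^{ij}}=x_j\,\partial/\partial x_i-x_i\,\partial/\partial x_j$. For a polynomial $p$, put
\[
 \ell(p):=\int\partial_\eta p\,d\nu,\qquad
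 r_{ij}(p):=\int\partial_{\rho^{ij}}p\,d\nu .
\]
We claim that $\ell(p)=0$ whenever all $r_{ij}(p)$ vanish.

Write such a polynomial as $p=\ip{w}{v_{N_0}(\cdot)}$ with $w\in\cT_{N_0}$. For each $N\ge N_0$ we have $\ell(p)=\ip{w}{\dot\mu_N}$, and the hypothesis says that $w$ is orthogonal to the tangent space of the orbit $G\mu_N$ at $\mu_N$. The group $\Gamma$ preserves this tangent space and fixes $\dot\mu_N$. After averaging $w$, we may therefore assume that $\Gamma$ fixes $w$. The images of the groups $\Gamma_N$ in $O(\cT_{N_0})$ form a decreasing sequence of compact Lie groups, which is eventually constant. By compactness, their intersection is the image of $\Gamma$. So we can choose $N\ge N_0$ such that $\Gamma_N$ fixes $w$.

We now use a standard fact from the geometry of orbit spaces (compare \cite{PS85}): a normal vector fixed by the stabilizer is a limit of gradients of invariant polynomials. To see it, note that $n(g\mu_N):=gw$ is a well-defined smooth equivariant normal vector field along $G\mu_N$. If $\pi$ is the nearest-point projection onto this orbit, then
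\[
 \Psi(z):=\ip{z-\pi(z)}{n(\pi(z))}
\]
is smooth and $G$-invariant on a tubular neighbourhood, and $\operatorname{grad}\Psi(\mu_N)=w$. Approximate $\Psi$ in $C^1$ by polynomials on a compact invariant neighbourhood of the orbit, and average them over $G$. Now \eqref{eq:invariants} gives $\ip{w}{\dot\mu_N}=0$, proving the claim.

For each $p$, only finitely many $r_{ij}(p)$ are nonzero. By the claim, $\ell$ factors through the linear map $p\mapsto(r_{ij}(p))$. Extending the resulting functional to all finitely supported families gives real numbers $a_{ij}$ with $\ell=\sum a_{ij}r_{ij}$. Put $\xi:=\eta-\sum a_{ij}\rho^{ij}$. The sum is finite in each coordinate, and $\xi$ is divergence-free. Since $\xi_i-\eta_i\in\Ran P_{\lambda_i}$, we have
\[
 (\lambda_i-T)\xi_i=(\lambda_i-T)\eta_i=(\Id-P_{\lambda_i})Ke_i=(K-\Delta K)e_i .
\]
Finally, $P_0(K-\Delta K)P_0=0$, so $K-\Delta K$ satisfies \eqref{eq:relabel}.
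\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closure}]
Lemma~\ref{lem:stationary} gives $\overline\cL\subseteq\cI\cap\cD^\perp$. For equality, it suffices to show that every $K\in\cI$ orthogonal to $\cL$ lies in $\cD$. By Lemmas~\ref{lem:field} and~\ref{lem:stationary}, $K-\Delta K$ lies in $\cD$ and is orthogonal to $\cL$. Hence $\Delta K\perp\cL$. For a symmetric $Y\in\cA$ and $L$ as in Lemma~\ref{lem:diagonal},
\[
 \ip{\Delta K}{Y}=\ip{\Delta K}{\Delta Y}=\ip{\Delta K}{\Delta L}=\ip{\Delta K}{L}=0 .
\]
As $\Delta K\in\cI$, Lemma~\ref{lem:orbits} yields $\Delta K=0$. Thus $K\in\cD$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dimension}]
We show that $\cD=\{0\}$, adapting the usual proof that the gradient of a Sobolev function vanishes on the preimage of a null set. Let $K\in\cD$ have field $\xi$. Let $h(x,y)$ be a polynomial, and let $\dot h\in L^2(\nu^2)$ be the sum of its derivatives along $\xi$ in $x$ and in $y$. Suppose that $\psi\in C^1(\R)$ is bounded and has bounded derivative. Applying the divergence-free condition to $\psi(W_\eps(x,y))h(x,y)$ and using \eqref{eq:approx}, we obtain
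\[
 \int\psi'(W(x,y))K(x,y)h(x,y)\,d\nu^2=-\int\psi(W(x,y))\dot h(x,y)\,d\nu^2 .
\]
For a nonempty compact null set $Z\subseteq\R$, take $\psi_n(t):=\int_{-\infty}^t\max(1-n\operatorname{dist}(s,Z),0)\,ds$. Then $\psi_n\to0$ uniformly, while $\psi_n'\to\one_Z$ pointwise and boundedly. Since polynomials are dense in $L^2(\nu^2)$, it follows that $K=0$ almost everywhere on $W^{-1}(Z)$. By inner regularity, countably many such sets $Z$ carry the distribution of $W$. Hence $K=0$.

If $W$ is a step kernel, the points of $X$ correspond to the parts of its coarsest step partition. Each element of $\Gamma$ permutes these points and preserves $\nu$ and $W$. Conversely, any such permutation commutes with $T$, so it acts orthogonally on each eigenspace and comes from a unique element of $\Gamma$. Here $\cI$ is finite-dimensional, so $\cL=\cI$, and the indicators of the orbits on unordered pairs form a basis.
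\end{proof}

\section{Proof of Theorem~\ref{thm:growth}}\label{sec:growth}

We first treat the kernels in (c). Let $M$ be two-point homogeneous. By the addition formula \cite{Gine75}, $L^2(M)$ is an orthogonal sum of nonzero finite-dimensional spaces $H_0,H_1,\ldots$, where the kernel $Z_j$ of the projection onto $H_j$ is a polynomial of degree exactly $j$ in $c_M$. By the Weierstrass theorem, every continuous function of the distance has an $L^2$-expansion $\sum_ja_jZ_j$. It has finite rank if and only if it is a polynomial in $c_M$.

Let $W=\alpha+\beta c_M$, let $F$ have at most $m$ edges, and put $k:=\lceil m/2\rceil-1$. For each edge $ab$,
\begin{equation}\label{eq:degrees}
 (\deg a-1)+(\deg b-1)\le m-1,
\end{equation}
so we may assume that $\deg a-1\le k$. Then $t_2(F_{a,b},W)(\cdot,y)$ lies in the span of the products of $k$ functions from $H_0\oplus H_1$. This span is the range of $(Z_0+Z_1)^{\odot k}$, as one sees by expanding $Z_0+Z_1$ in an orthonormal basis. That kernel is a polynomial of degree $k$ in $c_M$, so its range lies in $H_0\oplus\dots\oplus H_k$. Since $t_2(F_{a,b},W)$ is a continuous function of the distance, it is a combination of $Z_0,\ldots,Z_k$. Hence
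\begin{equation}\label{eq:upper}
 \dim\cL_m(\alpha+\beta c_M)\le\lceil m/2\rceil .
\end{equation}

For the rest of the section, $W$ is any kernel that is not a step kernel. Equivalently, $X$ is infinite. The infinite-rank case is handled by the cycle argument of \cite{LS11}.

\begin{lemma}[Cycles]\label{lem:cycles}
If $T$ has infinite rank, then $\dim\cL_m\ge m-1$ for all $m\ge2$.
\end{lemma}

\begin{proof}
We have $\nabla K_2=J$ and $\nabla C_j=jT^{j-1}$ for $3\le j\le m$. A linear relation among these would give a nonzero polynomial $p$ such that $p(T)$ has rank at most one. Then $p$ would vanish at all but at most one point of the infinite set $\Lambda$, which is impossible.
\end{proof}

Suppose now that $T$ has finite rank. Let $\cP_k$ be the space of polynomial functions of degree at most $k$ on $X$. Let $\Pi_k$ be the orthogonal projection onto $\cP_k$, and put $Q_k:=\Id-\Pi_k$. We have $\cP_k\ne\cP_{k-1}$ for all $k\ge1$. Otherwise $\cP_{k-1}$ would be closed under multiplication by the coordinates, the algebra of polynomial functions would be finite-dimensional, and $X$ would be finite.

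Let $B_k$ be the book formed by $k$ triangles on a common edge. It has $2k+1$ edges, and $B_0=K_2$. Write $C:=T^2$. Separating the common edge from the other $2k$ edges in \eqref{eq:gradient} gives the formula of Shu, Yu, and Zhang \cite{SYZ26}:
\begin{equation}\label{eq:book}
 \nabla B_k=C^{\odot k}+k(N_kT+TN_k),\qquad N_k:=W\odot C^{\odot(k-1)}\qquad(k\ge1).
\end{equation}

\begin{lemma}[Graded book compression]\label{lem:books}
Let $T$ have finite rank and let $k\ge1$. Then $Q_{k-1}LQ_{k-1}=0$ for every $L\in\cL_{2k}$, whereas $Q_{k-1}(\nabla B_k)Q_{k-1}\ne0$. Consequently, $\dim\cL_m-\lceil m/2\rceil$ is nonnegative and nondecreasing in $m$.
\end{lemma}

\begin{proof}
Let $F$ have at most $2k$ edges. By \eqref{eq:degrees}, each term of \eqref{eq:gradient} has degree at most $k-1$ in one of its two variables, so it is annihilated by $Q_{k-1}$ on one side. This proves the first assertion.

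For $k\ge2$ we have $Q_{k-1}T=TQ_{k-1}=0$. Put $u_i:=\lambda_ie_i$, so that $C=\sum_iu_i\otimes u_i$. Then \eqref{eq:book} gives
\[
 Q_{k-1}(\nabla B_k)Q_{k-1}
 =\sum_{i_1,\ldots,i_k}Q_{k-1}(u_{i_1}\cdots u_{i_k})\otimes Q_{k-1}(u_{i_1}\cdots u_{i_k}).
\]
For $k=1$ the same formula holds with a factor $3$, since $\nabla B_1=3C$. The summands are positive semidefinite, and one of them is nonzero because $\cP_k\ne\cP_{k-1}$. Thus $\nabla B_k\in\cL_{2k+1}\setminus\cL_{2k}$. The last assertion follows since $\dim\cL_1=1$.
\end{proof}

We turn to the equality case and assume (b) from now on. By Lemma~\ref{lem:cycles}, $T$ has finite rank. By Lemma~\ref{lem:books}, equality holds for all $m$, and $\cL_m$ has the basis $\{\nabla B_k:2k+1\le m\}$.

We first normalize $W$. Expanding $t(F,\alpha+\beta W)$ over the subgraphs of $F$ shows that $\cL_m(\alpha+\beta W)=\cL_m(W)$ whenever $\beta\ne0$. So such substitutions affect neither (b) nor (c). The gradient of the two-edge path is $T\one\otimes\one+\one\otimes T\one$, and it lies in $\cL_2=\R J$. Hence $T\one$ is constant, and after subtracting this constant from $W$ we have $T\one=0$. Next, $\nabla C_4=4T^3$ lies in $\cL_4=\Span\{J,T^2\}$. Applying this relation to $\one$ shows that $T^3$ is a multiple of $T^2$. Thus $T$ has a single nonzero eigenvalue, which we scale to $1$. In the spectral coordinates of the normalized kernel,
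\begin{equation}\label{eq:normal}
 T\one=0,\qquad T^2=T,\qquad W(x,y)=C(x,y)=x\cdot y\quad\text{on }X\subseteq\R^r .
\end{equation}
We will repeatedly use the implication
\begin{equation}\label{eq:test}
 L\in\cL,\quad Q_kLQ_k=0\quad\Longrightarrow\quad L\in\Span\{\nabla B_0,\ldots,\nabla B_k\}.
\end{equation}
Indeed, if the largest book occurring in $L$ were $B_j$ with $j>k$, then Lemma~\ref{lem:books} would give $Q_{j-1}LQ_{j-1}\ne0$, although $Q_{j-1}=Q_{j-1}Q_k=Q_kQ_{j-1}$.

Let $\R[W]$ denote the space of pointwise polynomials in $W$.

\begin{lemma}[The extremal gradient space]\label{lem:algebra}
We have $\cL=\R[W]$, and every finite-rank element of $\overline\cL$ belongs to $\cL$.
\end{lemma}

\begin{proof}
Put $Y:=W^{\odot k}$ with $k\ge1$. By \eqref{eq:gradient} and \eqref{eq:normal}, the complete bipartite graph $K_{2,k+1}$ has gradient $(k+1)(TY+YT)$. Its compression by $Q_1$ is zero, so $TY+YT\in\Span\{J,T\}$ by \eqref{eq:test}. Compressing by $\Id-T$ shows that the coefficient of $J$ vanishes. Multiplying by $\Id-T$ on the left then gives $(\Id-T)YT=0$, so the symmetric operator $Y$ commutes with $T$. Moreover, $N_k=Y$ in \eqref{eq:book}, and so $\nabla B_k\in W^{\odot k}+\R W$. Together with $\nabla B_0=J$ and $\nabla B_1=3W$, this proves that $\cL=\R[W]$ and that $\Delta$ fixes every element of $\cL$.

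The operator $(J+W)^{\odot k}\in\cA$ is positive semidefinite with range $\cP_k$. Hence $\Pi_k$ is a linear combination of its positive operator powers, and $\Pi_k\in\cA$. Also $\Pi_k$ commutes with $T$, by \eqref{eq:normal}. Lemma~\ref{lem:diagonal} gives $L\in\cL$ with $L=\Delta L=\Delta\Pi_k=\Pi_k$. By \eqref{eq:test}, the independent operators $\Pi_0,\ldots,\Pi_k$ have the same span as $\nabla B_0,\ldots,\nabla B_k$. Thus $\cL$ is spanned by the mutually orthogonal nonzero projections $\Pi_0,\Pi_1-\Pi_0,\Pi_2-\Pi_1,\ldots$. A convergent series in these projections has finite rank only if it is a finite sum.
\end{proof}

\begin{lemma}[Homogeneity]\label{lem:homogeneous}
The group $\Gamma$ is transitive on $X$. The set $X$ is a compact connected real-analytic submanifold of $\R^r$ of positive dimension, and $\nu$ is its normalized volume.
\end{lemma}

\begin{proof}
Let $Y$ be the density of a two-labelled coloured graph, and put $h(x):=Y(x,x)$. The only colour is $1$, and $P_1=W$. Identifying the labelled vertices and subdividing each edge twice therefore gives a rooted simple graph whose rooted density in $W$ is $h$. Attach a pendant edge at the root. Since $T\one=0$, only this edge contributes to the gradient, which is $(h\otimes\one+\one\otimes h)/2$. By \eqref{eq:test} with $k=0$, the continuous function $h$ is constant on $X$. Lemma~\ref{lem:orbits} now shows that all pairs $(x,x)$ lie in one orbit.

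Thus $X$ is an infinite orbit of the compact Lie group $\Gamma\le O(r)$, and $\nu$ is its unique invariant probability measure. It remains to prove connectedness. The components of $X$ are the orbits of the identity component $\Gamma^\circ$; let $s$ be their number. Averaging over $\Gamma^\circ$ is a finite-rank operator $S$ that commutes with $T$. Its kernel equals $s$ on pairs in the same component and $0$ elsewhere. So $S\in\cI$, and $S=\Delta S$ is orthogonal to $\cD$. By Theorem~\ref{thm:closure} and Lemma~\ref{lem:algebra}, there is a polynomial $p$ with $S(x,y)=p(x\cdot y)$ on $X^2$. The norm $|x|$ is constant on $X$, so $x\cdot y=|x|^2-|x-y|^2/2$ takes infinitely many values on pairs from one component. Hence $p$ is constant and $s=1$.
\end{proof}

\begin{lemma}[Orbits of pairs]\label{lem:pairs}
We have $\cI=\overline\cL$. If $x,y,x',y'\in X$ and $|x-y|=|x'-y'|$, then some element of $\Gamma$ maps $\{x,y\}$ to $\{x',y'\}$.
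\end{lemma}

\begin{proof}
Let $\cN$ be the orthogonal complement of $\overline\cL$ in $\cI$. The proof of Theorem~\ref{thm:closure} shows that $\cN\subseteq\cD$. Each $K\in\cN$ is therefore symmetric with $P_0KP_0=0$, and so it is determined by its restriction to $\Ran T$. This restriction is a $\Gamma$-equivariant map $\Ran T\to L^2(\nu)$. As $\Gamma$ is transitive, each irreducible representation has finite multiplicity in $L^2(\nu)$ by the Peter--Weyl theorem. Hence $\cN$ is finite-dimensional.

Pointwise multiplication by $W$ is self-adjoint on $\cI$ and preserves $\cL=\R[W]$, so it preserves $\cN$. If $\cN\ne\{0\}$, it has an eigenvector in $\cN$, which is supported on a level set of $W$. But $W$ is a nonconstant real-analytic function on the connected manifold $X^2$, so its level sets are null. Thus $\cN=\{0\}$.

The symmetric elements of $\cA$ have finite rank and lie in $\cI=\overline\cL$. By Lemma~\ref{lem:algebra}, they are polynomials in $x\cdot y$, and hence functions of $|x-y|$. By Lemma~\ref{lem:orbits}, they are uniformly dense in the continuous symmetric invariant functions, so they separate the orbits on unordered pairs.
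\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
The inequality follows from $\cL_1=\R J$ and Lemmas~\ref{lem:cycles} and~\ref{lem:books}. Together with \eqref{eq:upper}, it shows that (c) implies (a), and (a) clearly implies (b). Assume (b), normalize $W$ as in \eqref{eq:normal}, and give $X$ the Riemannian metric induced from $\R^r$. We claim that $X$ is two-point homogeneous and that $W$ is a function of the geodesic distance.

If $\dim X=1$, then $X$ is intrinsically a circle. The transitive group $\Gamma$ contains all its rotations, and the claim follows because $W$ is symmetric and invariant.

Let $\dim X\ge2$. Fix $x\in X$ and a sufficiently small $t>0$. For each unit tangent vector $v$ at $x$, the geodesic in direction $v$ contains, within the injectivity radius, a point $y_v$ with $|x-y_v|=t$. By Lemma~\ref{lem:pairs}, the ordered pairs $(x,y_v)$ lie in at most two orbits. An isometry that fixes $x$ and maps $y_v$ to $y_{v'}$ maps $v$ to $v'$. Hence the stabilizer of $x$ has at most two orbits on the unit tangent sphere. These orbits are closed and the sphere is connected, so there is only one. Therefore $\Gamma$ is transitive on unit tangent vectors, and hence on the ordered pairs at each geodesic distance. This proves the claim.

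Now $W$ is a continuous finite-rank function of the distance, so $W=q(c_X)$ pointwise for a polynomial $q$. Conversely, $c_X$ is a finite-rank element of $\cI$, so Lemmas~\ref{lem:pairs} and~\ref{lem:algebra} give $c_X=p(W)$ for a polynomial $p$. Then $p\circ q$ is the identity on $[-1,1]$, which forces $\deg q=1$. Undoing the normalization gives (c).
\end{proof}

\section*{Declaration of AI use}
This paper, including its proofs, was produced by an AI system. It has not been checked by a human referee.

\end{document}
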